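\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\exA}[1]{\exists #1 \mathord{\in} A\;}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of q.e.\ for the reals with the powers of two]
{A short proof of quantifier elimination\\ for the reals with the powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Van den Dries proved by model-theoretic means that the real field
  with a predicate for $2^\Z$ has quantifier elimination in a natural
  language. Avigad and Yin gave an effective proof, which removes a
  block of existential quantifiers in non-elementary time. We give a
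  much shorter effective proof. It consists of an application of
  Tarski's theorem, an induction on the number of terms in a sum, and
  an application of Presburger's theorem. The resulting procedure
  removes a block of existential quantifiers in elementary time, which
  answers a question of Avigad and Yin.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Add to the language $0, 1, +, -, \times, <$ of ordered rings a unary
predicate $A$, meant to denote the set $2^\Z$, and add to the axioms
for real closed fields the universal closures of these formulas:
\begin{itemize}
\item $A(x) \to x > 0$
\item $A(x) \to (A(y) \leftrightarrow A(xy))$
\item $A(2) \land (1 < x < 2 \to \lnot A(x))$
\item $x > 0 \to \exists y\, (A(y) \land y \leq x < 2y)$
\end{itemize}
Van den Dries \cite{vdD} proved that a definitional extension of this
theory has quantifier elimination, and deduced that the theory is
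complete and decidable. His proof rests on valuation theory and an
embedding test; see also \cite[Section~3]{Gitin}.

Avigad and Yin \cite{AY} found a syntactic proof. Write $2^x_k$ for
the result of applying $y \mapsto 2^y$ to $x$ a total of $k$ times.
Their procedure removes a block of existential quantifiers from a
formula of length $l$ in time $2^0_{O(l)}$. They asked whether a
block, or even one quantifier, can be removed in \emph{elementary}
time, that is, in time $2^l_h$ for a fixed $h$. Gallego-Hern\'andez
and Mansutti \cite{GM} gave a partial answer, by deciding existential
\emph{sentences} in nondeterministic exponential time. As far as we
know, the question has remained open for formulas with free variables.

We give a short proof of the elimination theorem that also answers
this question affirmatively. It rests on one observation about a sum
$\sum c_i z_i$ in which the $z_i$ are powers of two: either one
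summand dominates and decides the sign, or two summands can be merged
into one. By induction, the sign of the sum is decided by inequalities
in which the $z_i$ are never added. In terms of the exponents, these
are inequalities of Presburger arithmetic.

The ingredients have precedents. The division into two steps, and the
substance of the first step, come from \cite{AY}. The alternative
between a dominant term and two comparable terms is a basic device of
valuation theory, and it is used in \cite[Section~3]{AY} to lower the
degree of a polynomial in one variable. For sums with integer
coefficients, similar arguments are familiar from work on Presburger
arithmetic with powers \cite{Semenov,BCM,KLNOW}. It is also known, by
model-theoretic methods, that the field induces on $A$ no more than
the structure of an ordered group (see, for example,
\cite{Schreiber}). Our contribution is to prove an explicit form of
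this last fact directly, with variable coefficients and for all the
quantified variables at once, and to derive quantifier elimination
from it.

Section~\ref{sec:first} states the theorem and reduces it to the case
of quantifiers that range over $A$. Section~\ref{sec:sums} contains
the induction, and Section~\ref{sec:second} completes the proof.
Section~\ref{sec:complexity} reads off the time bound.

\section{The first step}
\label{sec:first}

Let $T$ be the theory above, extended with a function symbol $\lambda$
and predicates $D_1, D_2, \ldots$ that are defined by these axioms:
\begin{itemize}
\item $x \leq 0 \to \lambda(x) = 0$
\item $x > 0 \to A(\lambda(x)) \land \lambda(x) \leq x < 2\lambda(x)$
\item $D_n(x) \leftrightarrow \exists u\, (A(u) \land x = u^n)$
\end{itemize}
This is the theory $T$ of \cite{AY}; in particular, it has no symbol
for division. The result to be proved is van den Dries's:

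\begin{theorem}
\label{thm:main}
Every formula is equivalent in $T$ to a quantifier-free formula.
\end{theorem}

Throughout, we argue in an arbitrary model of $T$, and ``equivalent''
means equivalent in $T$. We write $A(\vec u)$ for
$\bigwedge_i A(u_i)$, and $\exA{\vec u} \varphi$ for
$\exists \vec u\, (A(\vec u) \land \varphi)$. The axioms make $A$ a
multiplicative group of positive elements, in which $2$ is the least
element above $1$. We need two consequences.
\begin{enumerate}
\item[(a)] If $a, b \in A$ and $b \leq a < 2^k b$, then $a = 2^r b$
  for some $0 \leq r < k$. Indeed, one of the quotients $a/(2^r b)$
  lies in $A \cap [1,2) = \{1\}$.
\item[(b)] If $x > 0$ and $n \geq 1$, there is exactly one $u \in A$
  with $u^n \leq x < (2u)^n$, namely $u = \lambda(\sqrt[n]{x})$.
\end{enumerate}

By induction on formulas, it is enough to prove the theorem for
existential formulas. It therefore follows from the next two lemmas.

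\begin{lemma}
\label{lem:one}
Every existential formula is equivalent to a formula
$\exA{\vec u} \varphi$, where $\varphi$ is a boolean combination of
inequalities $p > 0$ and each $p$ is a polynomial with integer
coefficients in $\vec u$ and the free variables.
\end{lemma}

\begin{lemma}
\label{lem:two}
Every formula $\exA{\vec u} \varphi$ of this kind has a
quantifier-free equivalent.
\end{lemma}

It is at the second lemma that we depart from \cite{AY}. There the
variables $\vec u$ are removed one at a time. Each removal puts the
remaining variables under $\lambda$, under the $D_n$, and into
denominators, and most of the work goes into extracting them again.
In our proof of Lemma~\ref{lem:two}, $\lambda$ is applied only to
terms in the free variables, so there is nothing to extract.

The first lemma uses Tarski's theorem \cite{Tarski}: every formula of
the language of ordered rings is equivalent, in the theory of real
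closed fields, to a quantifier-free one.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Push negations inward, and use new existentially quantified variables
to name the arguments and values of $\lambda$ and the arguments of the
$D_n$ (reading $A$ as $D_1$). The formula is then built with $\land$,
$\lor$, and $\exists$ from formulas of ordered rings and the left-hand
sides of the following equivalences, which hold by the definitions and
(b):
\begin{align*}
y = \lambda(x) \quad&\leftrightarrow\quad
  (x \leq 0 \land y = 0) \lor \exA{u} (y = u \land u \leq x < 2u), \\
D_n(x) \quad&\leftrightarrow\quad \exA{u} (x = u^n), \\
\lnot D_n(x) \quad&\leftrightarrow\quad
  x \leq 0 \lor \exA{u} (u^n < x < (2u)^n).
\end{align*}
Substitute the right-hand sides, with a fresh $u$ each time. Since $A$
is nonempty, all the quantifiers over $A$ can be moved to the front.
What follows them is a formula of ordered rings, to which we apply
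Tarski's theorem.
\end{proof}

\section{Reasoning about sums of powers of two}
\label{sec:sums}

This section shows how to determine the sign of a linear combination
of powers of two without adding them. Let
$\vec c = c_0, \ldots, c_{k-1}$ and $\vec z = z_0, \ldots, z_{k-1}$ be
distinct variables.

\begin{definition}
A \emph{scale} is a term $s$ such that $T$ proves $s = 0 \lor A(s)$. A
\emph{comparison} is a formula $s z_i \leq t z_j$, where $s$ and $t$
are scales whose variables are among $\vec c$.
\end{definition}

The terms $0$ and $\lambda(c)$ are scales. So is the term
$\bar c = \lambda(c) + \lambda(-c)$, which equals $\lambda(|c|)$ and
hence satisfies
\[
\bar c \leq |c| \leq 2 \bar c.
\]
A scale remains a scale when it is multiplied by $2$, or when terms
are substituted for its variables.

\begin{proposition}
\label{prop:main}
For each $k \geq 1$ there is a boolean combination
$\theta_k(\vec c, \vec z)$ of comparisons such that $T$ proves
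\[
A(\vec z) \to
\Bigl( \sum_{i<k} c_i z_i > 0 \leftrightarrow \theta_k(\vec c, \vec z) \Bigr).
\]
\end{proposition}

\begin{proof}
Assume $A(\vec z)$, and call the sum $S$. The condition $c_i > 0$ is
expressed by the negated comparison
$\lnot(\lambda(c_i) z_i \leq 0 z_i)$, which we denote by $\pi_i$. So
we can take $\theta_1$ to be $\pi_0$.

Let $k > 1$, and put $w_i = \bar c_i z_i$. Thus
$w_i \in A \cup \{0\}$ and $w_i \leq |c_i z_i| \leq 2 w_i$. For
$i, j, r < k$ with $i \neq j$, consider the conditions
\[
\delta_i : \ \bigwedge_{h \neq i} 2^k w_h \leq w_i,
\qquad\qquad
\varepsilon_{ijr} : \ 0 < w_i = 2^r w_j.
\]
Each is a boolean combination of comparisons, and at least one of them
holds. To see the latter, choose $i$ with $w_i$ greatest. If
$\delta_i$ fails, then $w_j \leq w_i < 2^k w_j$ for some $j \neq i$.
So $w_i$ and $w_j$ are nonzero, and (a) gives $\varepsilon_{ijr}$ for
some $r$.

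If $\delta_i$ holds, the $i$th summand dominates. Since
$4(k-1) \leq 2^k$, we have
\[
|S - c_i z_i| \leq 2 \sum_{h \neq i} w_h
\leq \frac{2(k-1)}{2^k}\, w_i \leq \frac{1}{2}\, |c_i z_i|.
\]
Hence $S$ has the same sign as $c_i$, even when $c_i = 0$, and $S > 0$
is equivalent to $\pi_i$.

If $\varepsilon_{ijr}$ holds, two summands merge. We have
$\bar c_i > 0$ and $\bar c_i z_i = 2^r \bar c_j z_j$, so $S$ has the
same sign as
\begin{equation}
\label{eq:merge}
\bar c_i S = (2^r \bar c_j c_i + \bar c_i c_j)\, z_j
  + \sum_{h \neq i, j} (\bar c_i c_h)\, z_h.
\end{equation}
The right-hand side has $k-1$ summands, and its coefficients are terms
in $\vec c$ alone. Substitute these coefficients and the corresponding
variables into $\theta_{k-1}$. The result is a boolean combination
$\eta_{ijr}$ of comparisons, which in this case is equivalent to
$S > 0$.

We can therefore take $\theta_k$ to be
\[
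\bigvee_{i} (\delta_i \land \pi_i) \ \lor
\bigvee_{i \neq j,\ r} (\varepsilon_{ijr} \land \eta_{ijr}). \qedhere
\]
\end{proof}

For example, consider $y \cdot 1 - u - v$, where $y > 0$ and
$u, v \in A$. In the case $u = \lambda(y)$, the first two summands
merge into $(y - \lambda(y)) \cdot 1$, and the next stage compares $v$
with $\lambda(y - \lambda(y))$. Cancellation leads to nested
occurrences of $\lambda$, but only around the coefficients.

\section{Eliminating a block of quantifiers over powers of two}
\label{sec:second}

It remains to eliminate quantifiers in the ordered group $A$. In
multiplicative notation, a \emph{$\Z$-group} is an ordered abelian
group with a least element $2$ above the identity, such that for each
$n \geq 1$ every element has the form $2^r u^n$ with $0 \leq r < n$.
By (b) and (a), $A$ is a $\Z$-group.

Presburger's theorem (\cite{Presburger}; see
\cite[Section~3.1]{Marker}) says that the theory of $\Z$-groups has
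quantifier elimination in the language
$1, 2, \times, {}^{-1}, <, D_1, D_2, \ldots$, where $D_n$ denotes the
$n$th powers.\footnote{To show how little is imported here, we recall
  the standard argument, essentially that of \cite{Cooper}. To
  eliminate $\exists u$ from a quantifier-free formula, write the
  atomic formulas that depend on $u$ as $u^e < t$, $u^e = t$,
  $u^e > t$, or $D_n(u^e t)$, with $e \geq 1$ and $t$ free of $u$.
  Raise them to suitable powers, using
  $D_n(a) \leftrightarrow D_{nf}(a^f)$, so that all have the same $e$.
  Replace $u^e$ by a variable $v$ and conjoin $D_e(v)$. Let $M$ be a
  common multiple of the subscripts of the $D$'s, and let $B$ consist
  of $1$ and the terms with which $v$ is compared. A witness $v$ is
  either in $B$ or has a neighbor $t$ in $B$. In the latter case, move
  $v$ as close to $t$ as possible, keeping it strictly on the same
  side and in the same coset of the $M$th powers. This changes no
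  atomic formula. So it suffices to try $v = 2^r t$ for $t \in B$ and
  $|r| \leq M$.}
The quantifier-free formulas can be taken to have no inverses, since
equations and inequalities can be cross-multiplied and $D_n(ab^{-1})$
is equivalent to $D_n(ab^{n-1})$. They are then also formulas of $T$,
and they have the same meaning in $T$ when their arguments lie in $A$.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Write each polynomial $p$ in $\varphi$ as $\sum_{i<k} q_i m_i$, where
the $q_i$ are polynomials in the free variables and the $m_i$ are
monomials in $\vec u$, possibly $1$. Given $A(\vec u)$, every $m_i$
lies in $A$, so by Proposition~\ref{prop:main} we may replace $p > 0$
by $\theta_k(\vec q, \vec m)$. This turns $\varphi$ into a boolean
combination of inequalities
\[
s_i\, m \leq s_j\, m',
\]
where $m$ and $m'$ are monomials in $\vec u$, and
$s_0, \ldots, s_{N-1}$ are scales in which $\vec u$ does not occur.

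For $I \subseteq \{0, \ldots, N-1\}$, let $\sigma_I$ be the formula
$\bigwedge_{i \in I} s_i \neq 0 \land \bigwedge_{i \notin I} s_i = 0$.
Given $\sigma_I$, the displayed inequality is true if $i \notin I$,
and false if $i \in I$ and $j \notin I$. Replace these inequalities by
their truth values, and in the others replace each $s_i$ by a new
variable $v_i$. We obtain a formula $\psi_I(\vec u, \vec v)$ in the
language of $\Z$-groups. By Presburger's theorem,
$\exists \vec u\, \psi_I$ is equivalent in all $\Z$-groups to a
quantifier-free formula $\chi_I(\vec v)$ without inverses. Since
$\sigma_I$ implies that $s_i \in A$ for all $i \in I$, the formula
$\exA{\vec u} \varphi$ is equivalent to
\[
\bigvee_I \bigl( \sigma_I \land \chi_I((s_i)_{i \in I}) \bigr). \qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:main}. As in \cite{AY}, the base $2$ can
be replaced by any real algebraic number $\alpha > 1$, named by a
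constant and specified by a polynomial and an isolating interval. Only
the numerical estimate in Proposition~\ref{prop:main} needs adjusting.
Choose $K$ with $\alpha^K \geq 2\alpha(k-1)$, use $\alpha^K$ in place
of $2^k$ in $\delta_i$, and use $\alpha^r$ with $r < K$ in
$\varepsilon_{ijr}$.

\section{Complexity analysis}
\label{sec:complexity}

We now check that the proof gives an elementary procedure for a block
of quantifiers. Quantifiers can be eliminated in doubly exponential
time for real closed fields \cite{Collins}, and in triply exponential
time for Presburger arithmetic \cite{Oppen,Weispfenning}. The
equivalences that these algorithms produce over $\R$ and $\Z$ hold in
all real closed fields and all $\Z$-groups, because both theories are
complete. We use only the fact that the two bounds are elementary.

On an existential formula, our procedure runs as follows:
\begin{enumerate}
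\item Trade $\lambda$ and the $D_n$ for quantifiers over $A$, and move
  these to the front.
\item Eliminate the other quantifiers, using the algorithm for real
  closed fields.
\item Expand each polynomial, and replace each inequality by an
  instance of the appropriate $\theta_k$.
\item For each $I$, compute $\chi_I$ with the algorithm for Presburger
  arithmetic, and form the final disjunction.
\end{enumerate}
Each of the four steps is performed once, however many quantifiers
there are in the block.

The \emph{length} of a formula is its number of symbols. Writing
numerals, exponents, and the subscripts of the $D_n$ in unary rather
than binary costs at most one exponential, so the theorem and
corollary below hold under either convention.

\begin{lemma}
\label{lem:size}
For $k \geq 2$, the formula $\theta_k$ can be written down in time
$2^{O(k \log k)}$.
\end{lemma}

\begin{proof}
The formula $\theta_k$ contains fewer than $k^3$ instances of
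$\theta_{k-1}$. By (\ref{eq:merge}), each is obtained by replacing
variables with terms of length $k^{O(1)}$. The rest of $\theta_k$ has
length $k^{O(1)}$. So passing from $\theta_{k-1}$ to $\theta_k$
multiplies the length by at most $k^{O(1)}$, and $\theta_k$ has length
at most $(k!)^{O(1)}$. The construction takes time polynomial in this
bound.
\end{proof}

\begin{theorem}
\label{thm:block}
There is a constant $h$ such that, given an existential formula of
length $l$, one can compute an equivalent quantifier-free formula in
time $2^l_h$.
\end{theorem}

\begin{proof}
Each step takes time elementary in the length of its own input. Step 1
is a direct rewriting, and step 2 is a single call to an elementary
algorithm. In step 3, expansion produces at most exponentially many
monomials, and Lemma~\ref{lem:size} applies. Step 4 makes at most
exponentially many calls to an elementary algorithm, none of which
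uses the output of another; removing inverses and substituting the
scales are elementary as well. A composition of four elementary
functions is elementary.
\end{proof}

\begin{corollary}
Quantifiers can be eliminated from a prenex formula of length $l$ with
$b \geq 1$ blocks of quantifiers in time $2^l_{O(b)}$, and from an
arbitrary formula of length $l$ in time $2^0_{O(l)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:block} from the inside out, reading $\forall$
as $\lnot \exists \lnot$. Each application adds a constant number of
exponentials. There are $b$ applications in the first case and at most
$l$ in the second, and $l \leq 2^0_l$.
\end{proof}

Thus the bound obtained in \cite{AY} for a single block holds for all
formulas. For these, the bound given there was $O(l)$ iterations of
the function $x \mapsto 2^0_x$. We do not know whether there is an
elementary procedure when the number of blocks is unbounded.

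\begin{thebibliography}{99}

\bibitem{AY}
J.~Avigad and Y.~Yin.
Quantifier elimination for the reals with a predicate for the powers
of two.
\emph{Theoret. Comput. Sci.}, 370:48--59, 2007. arXiv:cs/0610117.

\bibitem{BCM}
M.~Benedikt, D.~Chistikov, and A.~Mansutti.
The complexity of Presburger arithmetic with power or powers.
In \emph{ICALP 2023}, LIPIcs 261, article 112, 2023.

\bibitem{Collins}
G.~E. Collins.
Quantifier elimination for real closed fields by cylindrical algebraic
decomposition.
In \emph{Automata Theory and Formal Languages}, Lecture Notes in
Comput. Sci. 33, pages 134--183. Springer, 1975.

\bibitem{Cooper}
D.~C. Cooper.
Theorem proving in arithmetic without multiplication.
\emph{Machine Intelligence}, 7:91--99, 1972.

\bibitem{vdD}
L.~van den Dries.
The field of reals with a predicate for the powers of two.
\emph{Manuscripta Math.}, 54:187--195, 1985.

\bibitem{GM}
J.~Gallego-Hern\'andez and A.~Mansutti.
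On the existential theory of the reals enriched with integer powers of
a computable number.
\emph{Log. Methods Comput. Sci.}, 22(4), paper 14, 2026.
arXiv:2502.02220.

\bibitem{Gitin}
L.~Gitin.
\emph{Decidability in expansions of local fields}.
Master's thesis, Universit\"at Bonn, 2022.

\bibitem{KLNOW}
T.~Karimov, F.~Luca, J.~Nieuwveld, J.~Ouaknine, and J.~Worrell.
On the decidability of Presburger arithmetic expanded with powers.
arXiv:2407.05191, 2024.

\bibitem{Marker}
D.~Marker.
\emph{Model Theory: An Introduction}.
Springer, 2002.

\bibitem{Oppen}
D.~C. Oppen.
A $2^{2^{2^{pn}}}$ upper bound on the complexity of Presburger
arithmetic.
\emph{J. Comput. System Sci.}, 16:323--332, 1978.

\bibitem{Presburger}
M.~Presburger.
\"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik
ganzer Zahlen, in welchem die Addition als einzige Operation
hervortritt.
In \emph{Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays
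Slaves}, pages 92--101. Warsaw, 1929.

\bibitem{Schreiber}
J.~Schreiber.
NIP and distality of enriched structures, and tame expansions of
$(\mathbb{N},<)$ and the real field.
arXiv:2612.48909.

\bibitem{Semenov}
A.~L. Semenov.
On certain extensions of the arithmetic of addition of natural
numbers.
\emph{Math. USSR-Izv.}, 15:401--418, 1980.

\bibitem{Tarski}
A.~Tarski.
\emph{A Decision Method for Elementary Algebra and Geometry}.
University of California Press, second edition, 1951.

\bibitem{Weispfenning}
V.~Weispfenning.
The complexity of almost linear Diophantine problems.
\emph{J. Symbolic Comput.}, 10:395--403, 1990.

\end{thebibliography}

\end{document}
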